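\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lp}{\underline{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Pass-through with Arbitrary Demand and Unequal Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When can pass-through in a market with dispersed prices be split into a part due to competition and a part due to demand? Albrecht and Whitmeyer obtain such a split when firms share a marginal cost and profit per customer rises smoothly with price. We determine how far their isomorphism extends. With a common cost, it holds for every downward-sloping demand. With unequal costs and some captive consumers at each firm, an equilibrium carries over to every demand if and only if its prices are sorted by cost. When no two costs are equal, the conclusion reverses: the margin distributions determine demand over the range of prices charged. Near symmetric interactions and equal costs, a vector form of the isomorphism holds exactly. It yields closed-form pass-through rates for firm-specific shocks.
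\end{abstract}

\maketitle

\section{Introduction}

Sellers of the same good rarely have the same cost, and many cost shocks hit one seller harder than another. Demand curves have kinks and steps, so profit per customer may have several peaks. A theory of pass-through with dispersed prices should say which of these features matter.

Our starting point is the $\mu$-isomorphism of \citet[Theorem~3.3]{AW}. For any pattern of consumer consideration, they show that a relabeling of prices turns the pricing game into a game over normalized margins in which neither demand nor cost appears. In their terms, pass-through separates into a \emph{competition layer} and a \emph{curvature layer}. The theorem assumes a common marginal cost and a smooth, strictly increasing profit per customer.

We first remove the conditions on demand. Theorem~\ref{thm:any} describes all equilibria, for every consideration structure and every downward-sloping demand, in terms of the same margin game. The lower bound on pass-through of Albrecht and Whitmeyer also survives, although prices may now jump when cost rises.

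Our central result concerns costs. Theorem~\ref{thm:sorted} shows that \textbf{an equilibrium carries over to every demand function if and only if its prices are sorted by cost}. It applies to every cost vector and to every consideration structure in which each firm has captive consumers. In a sorted equilibrium, each group of equal-cost firms plays its own margin game, and the lowest price of one group serves as the price cap of the group below. With a common cost the sorting condition is vacuous, which recovers the original invariance.

When no two costs are equal, and some consumers compare prices, the separation fails in a strong sense. By Theorem~\ref{thm:rigid}, two regular demand functions that produce the same margin distributions must agree, up to scale, at every price charged. Moreover, a common cost shock changes the margin distributions, except for finitely many shock sizes.

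A weaker separation remains. For structures near the symmetric-interactions class of \citet{AV}, and for nearly equal costs, the equilibrium is a demand-free function of the \emph{vector} of margins (Theorem~\ref{thm:vector}). Differentiating gives pass-through rates for arbitrary firm-specific shocks (Theorem~\ref{thm:formula}). In a symmetric market, a small change in one firm's cost raises each interior quantile of prices paid, whether that cost goes up or down. Unlike the first three theorems, these last two are local.

\subsection{Road map}
\S\ref{sec:model} presents the model. \S\ref{sec:any} treats arbitrary demand, \S\ref{sec:costs} treats unequal costs, and \S\ref{sec:specific} derives firm-specific pass-through. Longer proofs are in the appendices.

\subsection{Related Literature}

The model descends from \citet{Varian} and \citet{BJ}, in the general form given by \citet{AV}. Its invariance to demand was observed by \citet{McAfee} and \citet{AV}, and proved by \citet{AW}, who also indicate how to handle a single interior peak in profit per customer. The margin game and the two layers are theirs. Our treatment of several peaks discards dominated prices, a device familiar from contests with nonmonotone costs \citep{Siegel}. \citet{GLRW} study industry-wide shocks in Varian's model.

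Unequal costs have been analyzed for particular consideration structures. \citet{SW} and \citet{MR} work with captives and shoppers. The latter find that a cost increase at one firm can lower the prices shoppers pay, an effect that reappears in \S\ref{sec:specific}. Supports stacked by productivity arise with a continuum of firms in \citet{BM}. We show that, with finitely many firms and arbitrary consideration, this pattern is exactly what invariance to demand requires.

We also borrow from auction theory. With independent consideration and unit demand, the pricing game is a first-price auction with discrete values, a model solved by \citet{SWZ}. Our \S\ref{sec:specific} overlaps with their results in that case, but allows correlated consideration and elastic demand. Expanding around equal costs follows the perturbation approach of \citet{FG}. The proof of Theorem~\ref{thm:rigid} uses the accounting behind the inequalities of \citet{Border}.

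\section{Model}\label{sec:model}

The set of firms is $N=\{1,\dots,n\}$, with $n\ge2$. A mass $\alpha_S\ge0$ of consumers considers exactly the firms in $S\subseteq N$, and $\sum_S\alpha_S=1$. Firm $i$ has \emph{reach} $\sigma_i=\sum_{S\ni i}\alpha_S>0$ and \emph{captive-to-reach ratio} $\rho_i=\alpha_{\{i\}}/\sigma_i$. It \emph{has captives} if $\alpha_{\{i\}}>0$.

Firm $i$ has marginal cost $c_i\in[0,1)$ and chooses a price in $[c_i,1]$. A consumer goes to the cheapest firm she considers, breaking ties uniformly, and buys $x(p)$ units at its price $p$. The \emph{effective margin} of firm $i$ is $m_i(p)=(p-c_i)x(p)$. Throughout, a \emph{demand} is any function that satisfies the following.

\begin{assumption}\label{ass:demand}
The function $x\colon[0,1]\to\R_+$ is weakly decreasing, left-continuous, and positive at some price above $\max_ic_i$.\footnote{Left-continuity says that an indifferent consumer buys. Values of $x$ below the lowest cost play no role. In \S\ref{sec:any}, a demand that is unbounded near $0$ is allowed even at zero cost, provided $px(p)\to0$ as $p\downarrow0$.}
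\end{assumption}

\begin{definition}
Demand is \emph{regular} if $x$ is continuously differentiable and $m_i'>0$ on $[c_i,1]$ for every $i$.
\end{definition}

\citet{AW} assume regular demand and equal costs. Their \emph{margin game} is the case of unit demand ($x\equiv1$) and zero costs, with actions written $\mu\in[0,1]$. It depends only on $\alpha$, and it has an equilibrium (their Lemma~3.2).

Equilibrium means Nash equilibrium in mixed strategies. We write $p_i$ for firm $i$'s random price, $F_i$ for its CDF, and $p_i(u)$ for its left-continuous quantile function. We let $F(p)=(F_1(p),\dots,F_n(p))$, and we let $\lp$ be the lowest price in any firm's support. The mass of consumers $q_i(p)$ that firm $i$ serves at price $p$ lies between
\[
q_i^-(p)=\sum_{S\ni i}\alpha_S\prod_{j\in S\setminus\{i\}}\Pr(p_j>p)
\quad\text{and}\quad
q_i^+(p)=\sum_{S\ni i}\alpha_S\prod_{j\in S\setminus\{i\}}\Pr(p_j\ge p).
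\]

\begin{lemma}\label{lem:br}
Let $\pi_i=\sup_pm_i(p)q_i^+(p)$. A profile $F$ is an equilibrium if and only if
\begin{equation}\label{eq:E}\tag{E}
m_i(p_i)\,q_i^-(p_i)=\pi_i\quad\text{almost surely, for every }i.
\end{equation}
In that case $\pi_i$ is firm $i$'s profit.
\end{lemma}

\begin{proof}
We have $q_i(p')\ge q_i^+(p)$ for $p'<p$, and $m_i$ is left-continuous. Hence $\pi_i$ is the supremum of firm $i$'s payoff. Since $q_i^-\le q_i\le(q_i^-+q_i^+)/2$, a price $p$ attains this supremum exactly when $m_i(p)q_i^-(p)=\pi_i$.
\end{proof}

\section{The \texorpdfstring{$\mu$}{mu}-Isomorphism for Arbitrary Demand}\label{sec:any}

In this section all firms have cost $c$, the consideration structure is unrestricted, and $m(p)=(p-c)x(p)$.

\subsection{Ironed Margins}

The function $m$ is left-continuous and upper semicontinuous. It therefore attains a maximum $\bar m>0$, and its running maximum is continuous. A \emph{monopoly price} is a maximizer of $m$.

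\begin{definition}
The \emph{ironed margin} and its \emph{inverse map} are
\[
M(p;c)=\frac{1}{\bar m}\max_{s\in[c,p]}m(s)
\qquad\text{and}\qquad
\phi(\mu,c)=\min\{p\in[c,1]: M(p;c)\ge\mu\}.
\]
\end{definition}

We omit $c$ when it is fixed. The map $\phi$ is strictly increasing on $[0,1]$, and
\begin{equation}\label{eq:phi}
M(\phi(\mu))=\mu,\qquad m(\phi(\mu))=\mu\bar m .
\end{equation}
Under regular demand, $M(p)=m(p)/m(1)$ is the normalized margin of \citet{AW}. In general, $\phi$ jumps over each dip in $m$.

\subsection{The Isomorphism}

\begin{theorem}\label{thm:any}
Take any consideration structure, any common cost, and any demand.
\begin{enumerate}[label=(\alph*)]
\item A price profile is an equilibrium if and only if the distributions of the $M(p_i)$ form an equilibrium of the margin game and, for each firm with positive profit in that game, $m(p_i)=\bar mM(p_i)$ almost surely. Profits in the two games differ by the factor $\bar m$.
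\item Every equilibrium $(\mu_i)_{i\in N}$ of the margin game arises in this way, from the prices $p_i=\phi(\mu_i)$. Hence the set of equilibrium distributions of ironed margins is the same for all $x$ and $c$.
\item In every equilibrium, a firm with positive profit almost surely posts either $\phi(M(p_i))$ or a monopoly price. Hence, if the monopoly price is unique and every firm has captives, the equilibria of the two games are in bijection.
\end{enumerate}
\end{theorem}

When $m$ is strictly increasing, $M$ is one-to-one and part (a) is the theorem of Albrecht and Whitmeyer.

The two qualifications in part (c) have little effect on outcomes. A firm with zero profit has $q_i^+(p)=0$ for all $p>c$, so every consumer who considers it pays $c$. The monopoly price is unique for all but countably many costs, because $\bar m$ is convex in $c$ and distinct monopoly prices $r$ give it distinct subgradients $-x(r)$.

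\subsection{A Universal Bound}

Fix an equilibrium of the margin game, with quantile functions $\mu_i(u)$. By Theorem~\ref{thm:any}, the prices $\phi(\mu_i(u),c)$ form an equilibrium at every cost. For regular demand, \citet[Theorem~7.2]{AW} show that $\phi_c\ge1-\mu$. In finite differences, no regularity is needed.

\begin{proposition}\label{prop:bound}
If $c<c'$ and $x$ satisfies Assumption~\ref{ass:demand} at cost $c'$, then for every $\mu\in[0,1]$,
\[
\phi(\mu,c')-\phi(\mu,c)\ge(1-\mu)(c'-c).
\]
\end{proposition}

\begin{proof}
Put $\delta=c'-c$, $p'=\phi(\mu,c')$ and $p=p'-(1-\mu)\delta$. Then $p-c=p'-c'+\mu\delta\ge\mu(p'-c)$. We must show that $M(p;c)\ge\mu$. Let $r$ be a monopoly price at cost $c$. If $r\le p$, then $M(p;c)=1$. If $p<r\le p'$, then $(p-c)x(p)\ge\mu(r-c)x(r)$. If $r>p'$, then \eqref{eq:phi} at cost $c'$ gives
\[
(p-c)x(p)\ge(p'-c')x(p')+\mu\delta x(p')\ge\mu(r-c')x(r)+\mu\delta x(r)=\mu(r-c)x(r).\qedhere
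\]
\end{proof}

\section{Unequal Costs}\label{sec:costs}

From now on costs may differ and every firm has captives. All profits are then positive, and an equilibrium exists whenever demand is regular (Lemma~\ref{lem:structure}).

\subsection{Sorted Equilibria}

With unequal costs there is no single margin scale. We therefore allow any increasing relabeling of prices, which may depend on the whole market.

\begin{definition}
A profile $\tilde F$ \emph{keeps the ranks} of $F$ if for every price $p$ there is a price $\tilde p$ with $\tilde F(\tilde p)=F(p)$. A profile is \emph{sorted} if $c_i<c_j$ implies $p_i\le p_j$ almost surely.
\end{definition}

An equilibrium that carries over to every demand must carry over to unit demand, so we start there. Let $e_1<\dots<e_K$ be the distinct cost levels, and let $N_k$ be the group of firms with cost $e_k$. The \emph{margin game of group $k$} is the margin game among the firms in $N_k$, played for the consumers who consider no firm of lower cost. It depends only on $\alpha$ and on the ordering of costs. We write $\phi(\mu,c;B)$ for the inverse map when the price cap $1$ is replaced by $B$.

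\begin{theorem}\label{thm:sorted}
Suppose every firm has captives. Take any cost vector, and let $F$ be an equilibrium under unit demand. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For every demand, some equilibrium keeps the ranks of $F$.
\item $F$ is sorted.
\end{enumerate}
If $\alpha_{\{i,j\}}>0$ for all $i\ne j$, they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=3]
\item For every demand, some equilibrium gives each firm the same expected mass of customers as $F$.
\end{enumerate}
Moreover, suppose $F$ is sorted, and let $b_k$ be the highest price of group $k$. The margins $\mu_i=(p_i-e_k)/(b_k-e_k)$, $i\in N_k$, form an equilibrium of the margin game of group $k$. After any common cost increase $t\ge0$, and for any demand, the prices
\begin{equation}\label{eq:stack}
\tilde p_i=\phi(\mu_i,e_k+t;B_k),\qquad i\in N_k,
\end{equation}
form an equilibrium that keeps the ranks of $F$. Here $B_K=1$, and $B_{k-1}$ is the lowest price that \eqref{eq:stack} assigns to group $k$.
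\end{theorem}

Formula \eqref{eq:stack} is the $\mu$-isomorphism for unequal costs. The margins $\mu_i$ are computed once, and demand and the shock enter only through $\phi$. Condition (iii) shows that the characterization does not hinge on our definition of invariance: when every pair of firms is compared, an unsorted equilibrium does not even retain its market shares.

\begin{example}\label{ex:four}
Each of four firms is considered independently with probability $1/2$. Costs are $(0,0,e,e)$ with $1/3\le e<1$, and $x\equiv1$. Put $a=(1+e)/2$. Let the low-cost firms use $1-F_i(p)/2=a/(2p)$ on $[a/2,a]$, and let the others use $1-F_i(p)/2=(a-e)/(p-e)$ on $[a,1]$. Each firm is indifferent on its own interval. Above $a$, a low-cost firm's payoff is proportional to $p/(p-e)^2$, which is decreasing. On $[a/2,a]$, a high-cost firm's payoff is proportional to $(p-e)/p^2$, which is increasing because $a\le2e$. Prices below $a/2$ attract no further customers. So this is a sorted equilibrium, and \eqref{eq:stack} gives an equilibrium for every demand.
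\end{example}

\subsection{Economic Intuition}

Necessity is simple. If demand is very large at prices that only low-cost firms can afford, those firms always undercut the rest. Ranks that survive every demand must therefore be sorted already.

For sufficiency, the issue is whether a firm wants to enter another group's price range. Downward-sloping demand pushes all prices toward cost, where a given cost difference is a larger fraction of the markup. This strengthens the incentive of low-cost firms to stay low and of high-cost firms to stay high. Unit demand is thus the hardest case in which to sustain sorting.

\subsection{Distinct Costs}

Suppose no two costs are equal and some consumers compare prices. Under regular demand, at least two firms then mix over a common range, so no equilibrium is sorted. Theorem~\ref{thm:sorted} says that \emph{some} change in demand disturbs the competition layer. In fact every change does, unless it only rescales demand over the prices charged.

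Consider two markets with the same consideration structure, each with regular demand. Let $F$ and $\tilde F$ be equilibria, and let $M_i(p)=m_i(p)/m_i(1)$ and $\tilde M_i(p)=\tilde m_i(p)/\tilde m_i(1)$ be the normalized margins. We say that $\tilde F$ \emph{matches} $F$ if either
\begin{enumerate}[label=(M\arabic*)]
\item $\tilde F$ keeps the ranks of $F$; or
\item for each firm $i$, $\tilde M_i(\tilde p_i)$ and $M_i(p_i)$ have the same distribution.
\end{enumerate}
With a common cost, every equilibrium has a match in both senses, at every regular demand and every cost level.

\begin{theorem}\label{thm:rigid}
Suppose every firm has captives, $\alpha_S>0$ for some $S$ with $|S|\ge2$, and the costs $c_i$ are pairwise distinct. Let $\tilde F$ match $F$.
\begin{enumerate}[label=(\alph*)]
\item If the two markets have the same costs, then $\tilde F=F$ and $\tilde x/\tilde x(1)=x/x(1)$ on $[\lp,1]$.
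\item If they have the same demand and $\tilde c_i=c_i+t$ for all $i$, where $t\ne0$, then
\[
x(1)+(2-c_i-c_j-t)\,x'(1)=0\quad\text{for some }i\ne j.
\]
This holds for at most $\binom n2$ values of $t$, and for none under unit demand.
\end{enumerate}
\end{theorem}

The theorem applies to every equilibrium, and the cost differences may be arbitrarily small.

\section{Firm-Specific Pass-Through}\label{sec:specific}

Theorem~\ref{thm:rigid} rules out invariant margin distributions. It leaves open whether equilibrium is an invariant function of all $n$ margins together.

\subsection{A Vector Isomorphism}

Following \citet{AV}, a structure has \emph{symmetric interactions} if there are numbers $\gamma_1,\dots,\gamma_n$ such that $\sum_{S\supseteq T}\alpha_S=\gamma_{|T|}\prod_{j\in T}\sigma_j$ for every nonempty $T$. This class contains symmetric markets, duopolies and independent consideration, which are the three cases that \citet{AW} solve.

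For regular demand, put $g_i=m_i'/m_i$, and let
\[
p_L=\min_i\phi(\rho_i,c_i),\qquad p_0=\max_i\phi(\rho_i,c_i).
\]

\begin{definition}
Costs are \emph{$\eta$-close} if $p_L>\max_ic_i$ and $g_i\le(1+\eta)g_j$ on $[p_L,1]$ for all $i,j$.
\end{definition}

If demand is regular at a common cost $c$, then all cost vectors near $(c,\dots,c)$ are $\eta$-close.

\begin{theorem}\label{thm:vector}
Let $\alpha^\circ$ have symmetric interactions, with $\alpha^\circ_S>0$ whenever $|S|\in\{1,2\}$. There is an $\eta>0$, depending only on $\alpha^\circ$, with the following property. For each structure $\alpha$ with $\max_S|\alpha_S-\alpha_S^\circ|\le\eta$, there is a map $\Psi_\alpha$ such that, for every regular demand and all $\eta$-close costs, the equilibrium is unique and satisfies
\[
F(p)=\Psi_\alpha\!\left(\frac{m_1(p)}{m_1(p_0)},\dots,\frac{m_n(p)}{m_n(p_0)}\right)\quad\text{for }p\in[p_0,1).
\]
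Each firm's support is an interval starting at $p_0$, and $\pi_i=\sigma_im_i(p_0)$.
\end{theorem}

The map $\Psi_\alpha$ is defined by the system \eqref{eq:system} below, which involves neither demand nor costs. Its restriction to the diagonal is the equilibrium of the margin game.

\subsection{The Formula}

Take $\alpha=\alpha^\circ$, a common cost $c>0$, and regular demand. Let costs move to $c_j=c+td_j$, where $d\in\R^n$ is arbitrary. Let $d^*$ be the largest $d_j$ among the firms of greatest reach, and put $\varepsilon(p)=-(p-c)x'(p)/x(p)$.

\begin{theorem}\label{thm:formula}
Let $p\in(p_0,1)$ be a price that, at $t=0$, is not the top of any firm's support. Let $A$ be the set of firms whose support contains $p$. The quantile initially located at $p$ has right derivative
\begin{equation}\label{eq:formula}
\frac{dp}{dt}\bigg|_{t=0^+}=\frac{1}{1-\varepsilon(p)}\left[d^*\,\frac{1-p}{1-c}+(d^*-D)\,\frac{p-p_0}{p_0-c}\right],
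\end{equation}
where $D=\sum_{j\in A}d_j-(|A|-1)d_i$ for the prices posted by a firm $i\in A$, and $D=|A|^{-1}\sum_{j\in A}d_j$ for the price paid by a randomly chosen buyer.
\end{theorem}

\subsection{Economic Interpretation}

The two layers are again separate. The margin game supplies the set $A$ and the margins behind $p$ and $p_0$. Demand enters only through $\phi$ and $\varepsilon$. For an industry-wide shock, $d^*=D=1$, and \eqref{eq:formula} reduces to Theorem~5.1 of \citet{AW}.

The second term matters for uneven shocks. If the cost of a largest firm rises, its rivals' prices respond exactly as they would to an industry-wide shock. If the cost of a smaller firm rises, then $d^*=0$, and prices paid \emph{fall} over that firm's price range. In a symmetric market $A=N$ and $d^*=\max_jd_j$. A cost increase at one firm then gives $(d^*,D)=(1,1/n)$ for prices paid, and a cost decrease gives $(0,-1/n)$. Both make \eqref{eq:formula} positive.

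We do not have a formula for firm-specific pass-through at every structure and cost vector, and Theorem~\ref{thm:vector} cannot hold in that generality. In Example~\ref{ex:four} the firms do not share a lowest price. In symmetric markets where nobody considers exactly two firms, there can be a continuum of equilibria even at equal costs \citep{JR}. For general structures, approximating an equilibrium of the margin game is already PPAD-hard \citep{HS}.

\appendix

\section{\texorpdfstring{\S\ref{sec:any}}{Section 3} Proofs}

\subsection{Supporting Facts}

Let $P$ be weakly increasing, and let $\hat q_i^\pm$ be the shares computed from the relabeled prices $P(p_j)$. Directly from the definitions,
\begin{equation}\label{eq:relabel}
\hat q_i^-(P(s))\le q_i^-(s)\le q_i^+(s)\le\hat q_i^+(P(s)).
\end{equation}

\begin{lemma}\label{lem:atoms}
Suppose demand is regular, and either costs are equal or every firm has captives. In equilibrium, a firm with positive profit has no atom below $1$.
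\end{lemma}

\begin{proof}
Suppose $\pi_i>0$ and $F_i$ has an atom at $p<1$. By \eqref{eq:E}, and because $m_i$ is strictly increasing, $q_i^-$ is not constant on any interval $[p,p+h)$. The same is then true of one of its terms. So there is a set $S\ni i$ with $\alpha_S>0$ such that $F_l(p)<1$ for all $l\in S\setminus\{i\}$, and some $j\in S\setminus\{i\}$ puts mass on every interval $(p,p+h)$.

Applying \eqref{eq:E} to prices of firm $j$ that decrease to $p$ gives
\[
\pi_j\le m_j(p)q_j^-(p)\le m_j(p)q_j^+(p)\le\pi_j .
\]
The atom of firm $i$ makes $q_j^-(p)<q_j^+(p)$, through the term for $S$. Hence $m_j(p)=0=\pi_j$. This is impossible if $j$ has captives. It is also impossible if costs are equal, since then $m_j(p)=m_i(p)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:any}}

\begin{proof}
Take any price profile. Let $\hat q_i^\pm$ and $\hat\pi_i$ be the shares and the best-response value in the margin game against the margins $M(p_j)$. Since $p_j\ge\phi(\mu)$ exactly when $M(p_j)\ge\mu$, we have $q_i^+(\phi(\mu))=\hat q_i^+(\mu)$. With \eqref{eq:phi}, this gives $\pi_i\ge\bar m\hat\pi_i$. The reverse inequality follows from \eqref{eq:relabel} and $m\le\bar mM$. Thus $\pi_i=\bar m\hat\pi_i$.

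A firm with $\pi_i=0$ satisfies \eqref{eq:E} in both games automatically, so we consider only firms with $\pi_i>0$.

\smallskip
\noindent\textbf{1. Sufficiency in (a), and part (b).}
Under the stated conditions, \eqref{eq:relabel} gives, almost surely,
\[
m(p_i)q_i^-(p_i)\ge\bar mM(p_i)\,\hat q_i^-(M(p_i))=\bar m\hat\pi_i=\pi_i .
\]
So \eqref{eq:E} holds. By \eqref{eq:phi}, the prices $\phi(\mu_i)$ satisfy these conditions, which proves (b).

\smallskip
\noindent\textbf{2. Necessity in (a).}
In equilibrium, almost surely,
\[
\pi_i=m(p_i)q_i^-(p_i)\le\bar mM(p_i)\,\hat q_i^+(M(p_i))\le\pi_i .
\]
Hence $m(p_i)=\bar mM(p_i)>0$ and $q_i^-(p_i)=\hat q_i^+(M(p_i))$. The second equality has the following meaning. In each set $S\ni i$ with $\alpha_S>0$, almost surely, if firm $i$ has a weakly lowest ironed margin then it has the strictly lowest price.

Suppose that, with positive probability, $i$ and another firm $j$ share the lowest ironed margin in such a set. That margin is positive, so $\hat\pi_j>0$ and the same conclusion applies to $j$. Both firms then have the strictly lowest price, which is absurd. Therefore $\hat q_i^-(M(p_i))=\hat q_i^+(M(p_i))$ almost surely, and \eqref{eq:E} holds in the margin game.

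\smallskip
\noindent\textbf{3. Part (c).}
If $p\ne\phi(M(p))$, then $M$ takes the value $M(p)$ on a nondegenerate interval. There are only countably many such values. We have $M(p_i)>0$ almost surely, and Lemma~\ref{lem:atoms}, applied to the margin game, shows that $M(p_i)$ has no atom below $1$. So almost surely $p_i=\phi(M(p_i))$ or $M(p_i)=1$. In the latter case $m(p_i)=\bar m$ by (a).
\end{proof}

\section{\texorpdfstring{\S\ref{sec:costs}}{Section 4} Proofs}

\subsection{Equilibrium under Regular Demand}

The next lemma extends standard properties of equal-cost equilibria \citep[see][]{AV}. Let $K_i$ be the set of prices $p$ such that $F_i$ puts mass on $(p-h,p)$ for every $h>0$. Note that $K_i\subseteq\supp F_i$.

\begin{lemma}\label{lem:structure}
Suppose demand is regular and every firm has captives. An equilibrium exists, and every equilibrium has the following properties.
\begin{enumerate}[label=(\alph*)]
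\item Each $F_i$ is continuous below $1$, and $m_iq_i^+=\pi_i$ on $\supp F_i$.
\item The union of the supports is $[\lp,1]$. If $\alpha_S>0$ for some $S$ with $|S|\ge2$, then $\lp<1$.
\item For each $p\in(\lp,1]$ there is a set $S$ with $\alpha_S>0$ such that $F_l(p')<1$ for all $l\in S$ and $p'<p$, and $p\in K_i\cap K_j$ for two distinct firms $i,j\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the theorem of \citet{SZ}. If strategy sets are compact metric spaces, and the payoff correspondence is bounded and upper hemicontinuous with nonempty, compact, convex values, then some Borel selection from it has a mixed-strategy equilibrium. Apply this to the correspondence that divides each $\alpha_S$ arbitrarily among the cheapest firms in $S$.

In the resulting equilibrium, undercutting guarantees firm $i$ at least $\pi_i>0$. Winning all of its ties would give it $\E[m_i(p_i)q_i^+(p_i)]\le\pi_i$. So, almost surely, $m_i(p_i)q_i^+(p_i)=\pi_i$ and every firm wins all of its ties. Ties for a positive mass of consumers therefore have probability zero, and \eqref{eq:E} holds.

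(a) Continuity is Lemma~\ref{lem:atoms}. It makes $m_iq_i^+$ continuous on $[c_i,1]$. By \eqref{eq:E} this function equals $\pi_i$ almost surely, and hence on the whole support.

(b) Suppose $a<1$ lies in $\supp F_i$ and no firm puts mass on some interval $(a,a+h)$. Then $q_i^+$ is constant on $[a,a+h)$, which contradicts (a). So the union of the supports has no gaps and reaches $1$. If $\lp=1$, any firm that shares consumers with a rival has $q_i^-(1)<q_i^+(1)$, contrary to \eqref{eq:E}.

(c) By (b), $p\in K_i$ for some $i$. By (a), $q_i^+$ is not constant on any interval $(p-h,p)$. The same is then true of the term for some $S\ni i$. All factors of that term are positive below $p$, and one of them belongs to a firm $j$ with $p\in K_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sorted}}

\begin{proof}
\noindent\textbf{1. Necessity.}
Let $c_i<c_j$, and choose $a\in(c_i,c_j)$ different from every cost. Let $T=\{l:c_l<a\}$. Take $x=X$ on $[0,a]$ and $x=1$ on $(a,1]$, with $X$ so large that $\alpha_{\{l\}}(a-c_l)X>1$ for all $l\in T$. A price above $a$ earns at most $1$. So in any equilibrium $\tilde F$, the firms in $T$ price at or below $a$, while the others price above $a$.

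In particular, $\tilde F_j(p)>0$ implies $\tilde F_i(p)=1$. Under (i), $F$ inherits this property, which says that $p_i\le p_j$ almost surely.

Also, under $\tilde F$ the firms in $T$ serve every consumer who considers one of them. Under (iii) they must do so under $F$ as well. If $\alpha_{\{i,j\}}>0$, this again gives $p_i\le p_j$ almost surely.

\smallskip
\noindent\textbf{2. The group games.}
From now on $F$ is sorted. Let $a_k$ be the lowest price of group $k$. Positive profits give $a_k>e_k$. Sorting and Lemma~\ref{lem:structure}(b) give $b_k=a_{k+1}$ for $k<K$, and $b_K=1$.

For $i\in N_k$, let $q_i^{k,\pm}(p)$ be its shares in the game of group $k$ at the margin $(p-e_k)/(b_k-e_k)$. On $[a_k,b_k]$, sorting gives
\[
q_i^-\le q_i^{k,-}\le q_i^{k,+}\le q_i^+ .
\]
Also, $q_i^{k,+}$ is constant on $[e_k,a_k]$. Hence \eqref{eq:E} for $F$ implies \eqref{eq:E} in the group game.

\smallskip
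\noindent\textbf{3. The construction.}
It suffices to treat $t=0$. Indeed, subtracting $t$ from all prices turns the market with costs $c_i+t$ into one with costs $c_i$ and demand $x(\cdot+t)$. We extend this demand by zero above $1-t$, and the prices constructed below all have positive demand.

In the rest of this proof we index margins by groups. Put $m_k(s)=(s-e_k)x(s)$ and $R_k(s)=\max_{[e_k,s]}m_k$. Starting from $B_K=1$, define recursively
\[
\kappa_k=\frac{R_k(B_k)}{b_k-e_k},\qquad
P_k(s)=e_k+\frac{R_k(s)}{\kappa_k}\quad\text{for }s\in[e_k,B_k],
\]
\[
\psi_k(p)=\min\{s:P_k(s)\ge p\},\qquad B_{k-1}=\psi_k(a_k).
\]
The function $P_k$ rises continuously from $e_k$ to $b_k$. As in \eqref{eq:phi},
\begin{equation}\label{eq:onpath}
P_k(\psi_k(p))=p,\qquad m_k(\psi_k(p))=\kappa_k(p-e_k).
\end{equation}
Assumption~\ref{ass:demand} gives $\kappa_K>0$. If $\kappa_k>0$, then $m_k(B_{k-1})>0$, so $B_{k-1}>e_k$ and $\kappa_{k-1}>0$. The recursion is therefore well defined, and \eqref{eq:stack} reads $\tilde p_i=\psi_k(p_i)$.

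Let $I_1=[e_1,B_1]$, and let $I_k=[B_{k-1},B_k]$ for $k\ge2$. Define $P=P_k$ on $I_k$. The pieces agree at the endpoints, because $b_k=a_{k+1}$. So $P$ is continuous and weakly increasing on $[e_1,1]$, and $P(\tilde p_i)=p_i$ for every firm.

\smallskip
\noindent\textbf{4. Prices are lower than under unit demand.}
We claim that
\begin{equation}\label{eq:lower}
R_k(s)\ge\kappa_k(s-e_k),\quad\text{that is,}\quad P_k(s)\ge s,\qquad\text{on }[e_k,B_k].
\end{equation}
For $e_k<s\le r$ we have $m_k(r)\le(r-e_k)x(s)\le(r-e_k)R_k(s)/(s-e_k)$. Hence $R_k(s)/(s-e_k)$ is weakly decreasing, and \eqref{eq:lower} holds whenever $B_k\le b_k$. This inequality is true for $k=K$. It passes from $k$ to $k-1$, since $B_{k-1}\le P_k(B_{k-1})=b_{k-1}$. The claim follows.

One consequence is that $x(r)\ge\kappa_k$ whenever $r$ attains $R_k(s)$ for some $s\in(e_k,B_k]$.

\smallskip
\noindent\textbf{5. Deviations into another group's range.}
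Fix $k$, and define
\[
H(s)=\frac{R_k(s)}{P(s)-e_k}\qquad\text{for }s\in(e_k,1].
\]
The denominator is positive by \eqref{eq:lower}, and $H=\kappa_k$ on $I_k\cap(e_k,1]$. We show that $H$ is weakly decreasing on $I_l$ for $l>k$, and weakly increasing on $I_l\cap(e_k,1]$ for $l<k$. Take $s<s'$ in the relevant interval, and note that $m_k=m_l+(e_l-e_k)x$.

\emph{Case $l>k$.} Let $r_0$ attain $R_l(s)$, and put $C=(e_l-e_k)(x(r_0)-\kappa_l)$. By Step 4, $C\ge0$. We have
\[
R_k(s)\ge m_k(r_0)=\kappa_l(P(s)-e_k)+C .
\]
For $r\in[s,s']$ we have $x(r)\le x(r_0)$ and $m_l(r)\le R_l(s')$, so $m_k(r)\le\kappa_l(P(s')-e_k)+C$. Therefore
\[
\frac{m_k(r)}{P(s')-e_k}\le\kappa_l+\frac{C}{P(s)-e_k}\le H(s).
\]
For $r\in[e_k,s]$ the left side is also at most $H(s)$. Hence $H(s')\le H(s)$.

\emph{Case $l<k$.} Let $r_0$ attain $R_l(s')$. If $r_0\le s$, then $P(s)=P(s')$, and so $H(s)\le H(s')$. Otherwise put $C=(e_l-e_k)(x(r_0)-\kappa_l)$, which is now at most $0$. We have $R_k(s')\ge m_k(r_0)=\kappa_l(P(s')-e_k)+C$. For $r\in[e_k,s]$ we have $x(r)\ge x(r_0)$ and $m_l(r)\le R_l(s)$, so $m_k(r)\le\kappa_l(P(s)-e_k)+C$. Therefore
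\[
H(s)\le\kappa_l+\frac{C}{P(s)-e_k}\le\kappa_l+\frac{C}{P(s')-e_k}\le H(s').
\]

It follows that $H\le\kappa_k$ everywhere. In particular,
\begin{equation}\label{eq:offpath}
m_k(s)\le\kappa_k(P(s)-e_k)\qquad\text{for all }s\in[e_k,1].
\end{equation}

\smallskip
\noindent\textbf{6. Verification.}
Let $i\in N_k$, and let $\tilde q_i^\pm$ be its shares under the new prices. By \eqref{eq:relabel} and \eqref{eq:offpath}, every price $s$ satisfies
\[
m_k(s)\tilde q_i^+(s)\le\kappa_k(P(s)-e_k)\,q_i^+(P(s))\le\kappa_k\pi_i .
\]
By \eqref{eq:relabel} and \eqref{eq:onpath}, almost surely
\[
m_k(\tilde p_i)\tilde q_i^-(\tilde p_i)\ge\kappa_k(p_i-e_k)\,q_i^-(p_i)=\kappa_k\pi_i .
\]
So \eqref{eq:E} holds, with profit $\kappa_k\pi_i$. It also follows that $\tilde q_i(\tilde p_i)=q_i(p_i)$ almost surely, which gives (iii).

Finally, for $p\ge e_1$ the price $\tilde p=\max\{s:P(s)\le p\}$ satisfies $\tilde F(\tilde p)=F(p)$. For $p<e_1$, take $\tilde p=0$. This gives (i).
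\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

\begin{proof}
Write $\varpi_i=\pi_i/m_i(1)$, so that $M_iq_i^+=\varpi_i$ on $\supp F_i$. Tildes denote the corresponding objects in the second market. Note that $q_i^+(p)$ depends only on $F(p^-)$.

\smallskip
\noindent\textbf{1. The atoms at $1$ agree.}
We show that $\tilde F(1^-)=F(1^-)$. This is immediate under (M2), so assume (M1). By Lemma~\ref{lem:structure}, $\sum_iF_i$ is continuous and strictly increasing on $[\lp,1)$, and likewise in the second market. Hence $\tilde F(\psi(p))=F(p)$ defines a continuous, strictly increasing map $\psi$ from $(\lp,1)$ into $(0,1)$.

Suppose $\psi(1^-)=a<1$. Then $\tilde F(a)=F(1^-)$, and the support of some $\tilde F_i$ meets $(a,1)$. So $F_i(1^-)<1$, and \eqref{eq:E} gives $q_i^+(1)=q_i^-(1)=\alpha_{\{i\}}$. But then $\tilde q_i^+=\alpha_{\{i\}}$ on $(a,1]$, and no price in $(a,1)$ is optimal for firm $i$. This contradiction shows that $\psi(1^-)=1$.

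\smallskip
\noindent\textbf{2. A local claim.}
\emph{Let $b\in(\lp,1]$. Suppose that $\tilde F(b^-)=F(b^-)$, and that $\tilde M_i(b)=M_i(b)$ whenever $c_i<b$. Then, for each $p$ slightly below $b$, there are firms $i\ne j$ and a price $\tilde p$ with}
\begin{equation}\label{eq:pair}
\tilde M_i(\tilde p)=M_i(p)\qquad\text{and}\qquad\tilde M_j(\tilde p)=M_j(p).
\end{equation}
\emph{Under \textup{(M1)} we may take $\tilde p=\psi(p)$.}

Let $I=\{i:b\in K_i\}$. Choose $h>0$ so that $b-h>\lp$ and only firms in $I$ put mass on $(b-h,b)$. For $i\in I$ we also have $b\in\tilde K_i$. Under (M1) this is because $\psi(b^-)=b$, and under (M2) it is because $\tilde M_i(b)=M_i(b)$. Evaluating profits at $b$ then gives
\[
\tilde\varpi_i=\varpi_i\qquad\text{for all }i\in I.
\]
Fix $p\in(b-h,b)$, and take $S$, $i$ and $j$ from Lemma~\ref{lem:structure}(c). Both $i$ and $j$ belong to $I$.

Under (M1), $\psi(p)\in\tilde K_i\cap\tilde K_j$, and the shares at $\psi(p)$ in the second market equal those at $p$ in the first. This gives \eqref{eq:pair}.

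Under (M2), generate prices as $p_l(U_l)$, with the $U_l$ independent and uniform on $[0,1]$. Given $v\in[0,1]^n$, call firm $l$ \emph{selected} if $U_l\le v_l$. The expected mass of consumers who consider a selected firm but buy from an unselected one is
\[
\Gamma(v)=\sum_S\alpha_S\Big[1-\prod_{l\in S}(1-v_l)\Big]-\sum_l\int_0^{v_l}\frac{\varpi_l}{M_l(p_l(u))}\,du .
\]
At $v=F(s)$, the selected firms are those that charge at most $s$. So $\Gamma(F(s))=0$ for every $s$, and likewise $\tilde\Gamma(\tilde F(s))=0$.

By (M2), $\tilde M_l(\tilde p_l(u))=M_l(p_l(u))$ for all $l$ and all $u\in(0,1]$. Hence $\tilde\Gamma-\Gamma$ does not depend on the coordinates in $I$. It vanishes at $F(b^-)=\tilde F(b^-)$. Therefore $\tilde\Gamma(F(p'))=0$ for all $p'\in(b-h,b)$.

Take $p'$ slightly below $p$, and let $v=F(p')$. With positive probability, $i$ is the only selected member of $S$. On that event it must almost surely be cheapest in $S$ in the second market. Since $F_j(p)>F_j(p')$, this implies
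\[
\tilde p_i(F_i(p'))\le\tilde p_j(F_j(p)).
\]
Let $p'\uparrow p$, and then exchange the roles of $i$ and $j$. We obtain $\tilde p_i(F_i(p))=\tilde p_j(F_j(p))$; call this price $\tilde p$. Since $p\in K_i\cap K_j$, we also have $p_i(F_i(p))=p_j(F_j(p))=p$. Now (M2) gives \eqref{eq:pair}.

\smallskip
\noindent\textbf{3. Part (a).}
Normalize $x(1)=\tilde x(1)=1$. Let $b$ be the least price in $[\lp,1]$ such that $\tilde x(s)=x(s)$ and $\tilde F(s^-)=F(s^-)$ for all $s\in[b,1]$. It exists by Step 1 and continuity.

Suppose $b>\lp$. For $p$ slightly below $b$, \eqref{eq:pair} reads
\[
(\tilde p-c_i)\tilde x(\tilde p)=(p-c_i)x(p),\qquad(\tilde p-c_j)\tilde x(\tilde p)=(p-c_j)x(p).
\]
Since $c_i\ne c_j$, subtracting gives $\tilde x(\tilde p)=x(p)$, and then $\tilde p=p$. Under either (M1) or (M2) it follows that $\tilde F(p)=F(p)$. This contradicts the choice of $b$. So $b=\lp$, which proves (a).

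\smallskip
\noindent\textbf{4. Part (b).}
Apply Step 2 with $b=1$. For some pair $i\ne j$, the maps $\tilde M_i^{-1}\circ M_i$ and $\tilde M_j^{-1}\circ M_j$ agree along a sequence increasing to $1$. Their derivatives at $1$ therefore agree. So $M_j'(1)/M_i'(1)$ is the same in both markets, and hence so is
\[
\frac{M_i'(1)}{M_j'(1)-M_i'(1)}=\frac{[1-\beta(1-c_i)](1-c_j)}{c_j-c_i},\qquad\text{where }\beta=-\frac{x'(1)}{x(1)} .
\]
Here we used $M_i'(1)=1/(1-c_i)-\beta$. Adding $t$ to both costs leaves the denominator on the right unchanged, and changes the numerator by $t[\beta(2-c_i-c_j-t)-1]$. This change must be zero, which proves (b).
\end{proof}

\section{\texorpdfstring{\S\ref{sec:specific}}{Section 5} Proofs}

\subsection{Proof of Theorem \ref{thm:vector}}

\begin{proof}
Let $\sigma_i^\circ$ be the reaches under $\alpha^\circ$. We record CDF values in the coordinates $z_i=\sigma_i^\circ F_i\in[0,\sigma_i^\circ]$, and call firm $i$ \emph{unfinished} if $z_i<\sigma_i^\circ$. Define
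\[
Q_i(z)=\frac1{\sigma_i}\sum_{S\ni i}\alpha_S\prod_{j\in S\setminus\{i\}}\Big(1-\frac{z_j}{\sigma_j^\circ}\Big),\qquad
Y_i=-\log Q_i,\qquad J_{ik}=\frac{\partial Y_i}{\partial z_k}\quad(k\ne i).
\]
A superscript $\circ$ denotes the same objects under $\alpha^\circ$. For small $\eta$, all singletons and pairs have mass bounded away from zero, and so the $Q_i$ and $J_{ik}$ are bounded away from zero too.

\smallskip
\noindent\textbf{1. The constants.}
Expanding the products gives
\[
Q_i^\circ(z)=\sum_{T\subseteq N\setminus\{i\}}(-1)^{|T|}\gamma_{|T|+1}\prod_{j\in T}z_j .
\]
This is the same symmetric function of $z_{-i}$ for every $i$, and it is affine in each coordinate. Hence $Q_j^\circ-Q_i^\circ=(-\partial Q_i^\circ/\partial z_j)(z_j-z_i)$. Since $Q_j^\circ\le1$, there is a $\lambda>0$ such that
\begin{equation}\label{eq:order}
Y_i^\circ(z)-Y_j^\circ(z)\ge\lambda(z_j-z_i)\qquad\text{whenever }z_j\ge z_i .
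\end{equation}
By symmetry, $J^\circ_{ik}=J^\circ_{i'k'}$ when $z_i,z_k,z_{i'},z_{k'}$ are all equal. By compactness, there is a $\delta>0$ such that, for all small $\eta$,
\begin{equation}\label{eq:J}
J_{ik}\le\Big(1+\frac1{2n}\Big)J_{i'k'}\qquad\text{whenever }z_i,z_k,z_{i'},z_{k'}\text{ differ by at most }2\delta .
\end{equation}

Let $\ell_i(p)=\log(m_i(p)/m_i(1))=-\int_p^1g_i$. If firm $k$ attains $p_L$, then $\ell_k(p_L)=\log\rho_k$. So $\eta$-closeness gives $|\ell_i-\ell_j|\le\eta(1+\eta)|\log\rho_k|$ on $[p_L,1]$. We can therefore fix $\eta\le1/(2n)$, depending only on $\alpha^\circ$, so that \eqref{eq:J} holds and both $|\ell_i-\ell_j|$ and $|Y_i-Y_i^\circ|$ are at most $\lambda\delta/6$.

Let $\Omega$ be the set of $z$ at which at least two firms are unfinished and every unfinished firm has $z_i\ge\max_jz_j-\delta$.

\smallskip
\noindent\textbf{2. Every equilibrium stays in $\Omega$.}
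An equilibrium exists by Lemma~\ref{lem:structure}; take any one. Since $\pi_i\ge\alpha_{\{i\}}m_i(1)$, no firm prices below $p_L$. Put $z_i(p)=\sigma_i^\circ F_i(p^-)$ and $w_i=\log\big(\pi_i/(\sigma_im_i(1))\big)$. The slack
\[
s_i(p)=Y_i(z(p))+w_i-\ell_i(p)
\]
is continuous and nonnegative on $[p_L,1]$, and it vanishes on $\supp F_i$. On that support $s_i\le s_j$, so
\[
Y_i^\circ-Y_j^\circ\le w_j-w_i+\lambda\delta/2 .
\]
At firm $i$'s lowest price $z_i=0$, so the left side is nonnegative by \eqref{eq:order}. Hence $w_i-w_j\le\lambda\delta/2$ for all $i$ and $j$. Using \eqref{eq:order} again, we get $z_j-z_i\le\delta$ on $\supp F_i$.

If firm $i$ is unfinished at $p<1$, apply this at the first point of $\supp F_i$ at or above $p$. There $z_i$ equals $z_i(p)$, and $z_j$ is at least $z_j(p)$. So $z_j(p)-z_i(p)\le\delta$. At least two firms are unfinished at $p$, by Lemma~\ref{lem:structure}(c) applied at the price $1$. Thus $z(p)\in\Omega$ for all $p<1$.

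\smallskip
\noindent\textbf{3. Supports are intervals starting at $p_0$.}
Let $\lp\le p<p'\le1$, and fix a firm $k$. Some $j\ne k$ has $p'\in\supp F_j$. Then $s_j(p')\le s_j(p)$, that is,
\[
Y_j(z(p'))-Y_j(z(p))\le\ell_j(p')-\ell_j(p).
\]
Since $J_{jk}$ is bounded below and all coordinates are weakly increasing, $z_k$ is Lipschitz.

Consider a price in $(\lp,1)$ at which $z$ is differentiable, and let $V=\sum_kz_k'$. Any firm $j$ with this price in its support has $s_j'=0$, that is, $\sum_{k\ne j}J_{jk}z_k'=g_j$. In particular, $V>0$. Only unfinished firms can have $z_k'>0$. Let $\theta$ be the least $J_{ik}$ over pairs of unfinished firms, and choose $j$ with $z_j'\ge V/n$. By \eqref{eq:J}, every firm $i$ satisfies
\[
g_i\le(1+\eta)g_j\le\Big(1+\frac1{2n}\Big)^2\Big(1-\frac1n\Big)\theta V<\theta V .
\]
So an unfinished firm with $z_i'=0$ has $s_i'\ge\theta V-g_i>0$.

Let $\bar p_i$ be the top of $\supp F_i$. We have shown that, on $(\lp,\bar p_i)$, $s_i'>0$ at almost every point where $s_i>0$. Since $s_i$ is Lipschitz and $s_i(\bar p_i)=0$, it follows that $s_i=0$ on all of $[\lp,\bar p_i]$. In turn, $z_i'>0$ almost everywhere on this interval. Thus $\supp F_i=[\lp,\bar p_i]$ and $\pi_i=\sigma_im_i(\lp)$.

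The bound $\pi_i\ge\alpha_{\{i\}}m_i(1)$ now gives $\lp\ge\phi(\rho_i,c_i)$ for all $i$. Since every pair has positive mass, \eqref{eq:E} allows at most one firm to have an atom at $1$. Take that firm or, if there is none, any firm with $\bar p_i=1$. It has $q_i^+(1)=\alpha_{\{i\}}$, so the bound is an equality for it. Hence $\lp=p_0$.

\smallskip
\noindent\textbf{4. The map $\Psi_\alpha$.}
For $p\in[p_0,1)$, put $y_i=\log(m_i(p)/m_i(p_0))$. By Steps 2 and 3, $z(p)$ solves
\begin{equation}\label{eq:system}
z\in\Omega,\qquad Y_i(z)\ge y_i\ \text{ for all }i,\ \text{ with equality if $i$ is unfinished.}
\end{equation}
We show that \eqref{eq:system} has at most one solution for each $y$. Suppose $z\ne\tilde z$ are solutions, and let $\Delta=z-\tilde z$.

If $\Delta\ge0$, choose $k$ with $\Delta_k>0$ and a firm $i\ne k$ that is unfinished at $z$. This firm is also unfinished at $\tilde z$, so $Y_i(z)=Y_i(\tilde z)$. That contradicts $J_{ik}>0$. The case $\Delta\le0$ is symmetric.

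Otherwise, let $\Delta_i>0$ be the largest entry and $\Delta_j<0$ the smallest. Firm $i$ is unfinished at $\tilde z$, and firm $j$ is unfinished at $z$. Hence
\begin{equation}\label{eq:sign}
Y_i(z)-Y_j(z)\ge y_i-y_j\ge Y_i(\tilde z)-Y_j(\tilde z).
\end{equation}
For the same reason, $\max_kz_k$ and $\max_k\tilde z_k$ differ by at most $\delta$. Each firm with $\Delta_k\ne0$ is unfinished at the end where its coordinate is smaller. So, along the segment from $\tilde z$ to $z$, all moving coordinates lie within $2\delta$ of one another. At any point of the segment, let $\theta$ be the least entry of $J$ over pairs of moving coordinates. By \eqref{eq:J}, the derivative of $Y_i-Y_j$ along the segment is
\[
J_{ij}\Delta_j-J_{ji}\Delta_i+\sum_{k\ne i,j}(J_{ik}-J_{jk})\Delta_k
\le-\theta(\Delta_i-\Delta_j)+\frac{\theta}{2}(\Delta_i-\Delta_j)<0 .
\]
This contradicts \eqref{eq:sign}.

Whenever \eqref{eq:system} has a solution $z$, define $\Psi_\alpha(e^{y_1},\dots,e^{y_n})=(z_i/\sigma_i^\circ)_{i\in N}$. This map determines $F$ below $1$, so the equilibrium is unique.
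\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

\begin{proof}
For small $t\ge0$, demand remains regular and costs are $\eta$-close, so Theorem~\ref{thm:vector} applies. Dots denote right derivatives at $t=0$. Write $g(p)=(1-\varepsilon(p))/(p-c)$ for the common value of the $g_i$ at $t=0$.

\smallskip
\noindent\textbf{1. The lowest price.}
Since $\rho_j=Q_j(\sigma_1,\dots,\sigma_n)$, \eqref{eq:order} shows that the firms of greatest reach are those with the largest $\rho_j$. As $\phi$ is increasing in cost, $p_0(t)=\phi(\max_j\rho_j,\,c+td^*)$ for small $t\ge0$. Differentiating \eqref{eq:phi} gives
\[
g(p_0)\,\dot p_0=d^*\Big(\frac1{p_0-c}-\frac1{1-c}\Big).
\]

\smallskip
\noindent\textbf{2. Differentiability.}
At $t=0$ all the $y_j$ are equal. By \eqref{eq:order}, the firms in $A$ then share one value of $z_j$. This common value is strictly increasing in the price, so it strictly exceeds $z_l$ for each $l\notin A$. Hence the inequalities in \eqref{eq:system} are strict for $l\notin A$. Also, $J_{jl}$ takes a single value $\theta>0$ over distinct $j,l\in A$.

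Keep $z_l=\sigma_l$ for $l\notin A$. Consider the equations $Y_j(z)=y_j$, $j\in A$, in the unknowns $p$ and $(z_j)_{j\in A}$. With $V=\sum_{j\in A}\dot z_j$, their linearization is
\begin{equation}\label{eq:linear}
\theta(V-\dot z_j)=g(p)\,\dot p-g(p_0)\,\dot p_0+d_j\Big(\frac1{p_0-c}-\frac1{p-c}\Big),\qquad j\in A .
\end{equation}
One further equation fixes the quantile. For firm $i$'s posted price it holds $z_i$ constant, so $\dot z_i=0$. For prices paid it holds $\sum_S\alpha_S[1-\prod_{j\in S}(1-z_j/\sigma_j)]$ constant. The derivative of this sum in $z_j$ is $Q_j$, which is the same for all $j\in A$, so the condition is $V=0$.

In either case the homogeneous system makes all the $\dot z_j$ equal, hence zero, and then gives $\dot p=0$. The implicit function theorem therefore provides a differentiable solution for small $t\ge0$. By continuity this solution satisfies \eqref{eq:system}, so it gives the equilibrium CDFs at the price $p(t)$. The relevant CDF is strictly increasing there, so $p(t)$ is the quantile in question.

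\smallskip
\noindent\textbf{3. The formula.}
For posted prices, give weight $2-|A|$ to equation $i$ of \eqref{eq:linear}, and weight $1$ to each other equation. For prices paid, give weight $1/|A|$ to each. In both cases the weights sum to one and the left sides cancel. With Step 1, this yields
\[
g(p)\,\dot p=d^*\Big(\frac1{p-c}-\frac1{1-c}\Big)+(d^*-D)\Big(\frac1{p_0-c}-\frac1{p-c}\Big).
\]
Dividing by $g(p)$ gives \eqref{eq:formula}.
\end{proof}

\end{document}
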